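# Removable singularities and cones in split special Lagrangian geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the Harvey–Lawson removable singularity theorem from sets of $\mathcal H^{n-2}$-measure zero to sets of zero capacity, from convex domains to arbitrary ones, and from submanifolds to singular currents. We prove that a uniformly space-like split special Lagrangian current is locally a $C^{1,\alpha}$ multi-valued graph, with no assumption on its singular set. We also show that there are no non-planar irreducible cones in dimension three, and none with singular set of codimension two in any dimension.

## 1. Introduction

Let $n\ge2$. Write points of $\mathbf D^n=\mathbb R^n\times\mathbb R^n$ as $X=(x,y)$, or in the null coordinates $u=x-y$, $v=x+y$. The quadratic form is
$$\rho(X)=\langle X,X\rangle=|x|^2-|y|^2=u\cdot v .$$
Let $\mathcal S$ be the set of positive definite symmetric matrices of determinant one. The split special Lagrangian (SLAG) planes are the graphs $v=Au$ with $A\in\mathcal S$, oriented by $u$. Their volume form is $du=dv$.

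A *subvariety* is a locally integer rectifiable $n$-current $T$ with $\partial T=0$ whose tangent planes are a.e. of this form [HL, Appendix E]. Thus $A$ is a measurable function on $T$. Define the closed set
$$N(T)=\{p\in\operatorname{spt}T:\ A\text{ is not essentially bounded near }p\}.$$
Off $N(T)$ the current is uniformly space-like, but a priori arbitrarily singular. A closed split SLAG submanifold has $N=\emptyset$.

A set in $\mathbb R^n$ has *zero capacity* if for each compact subset there are smooth $0\le\zeta_j\le1$, equal to $1$ near that subset, with $\zeta_j\to0$ in $W^{1,2}$. Closed sets of $\sigma$-finite $\mathcal H^{n-2}$-measure have zero capacity, and closed sets of zero capacity are $\mathcal H^{n-1}$-null. We say that $N(T)$ has zero capacity if the $x$-projections of its compact subsets do.

### Previous results

Harvey and Lawson [HL, Theorem 7.1] proved the following. If $\Omega$ is convex and $\Sigma\subset\Omega$ is compact with $\mathcal H^{n-2}(\Sigma)=0$, then every closed connected split SLAG submanifold of $(\Omega\setminus\Sigma)\times\mathbb R^n$ extends to an analytic graph over $\Omega$. They deduced that a cone which is regular and connected off the origin is a plane. They classified subvarieties for $n=2$, and left open whether non-planar irreducible cones exist for $n\ge3$.

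For single-valued solutions of $\det D^2\varphi=1$, Caffarelli [C] showed that singularities propagate along segments, and Mooney [Mo] that they form an $\mathcal H^{n-1}$-null set. Shankar [Sh] removed half-line singularities using Yuan's Jacobi inequality [Y]. The Bernstein theorem for smooth solutions is due to Jörgens, Calabi and Pogorelov; see also [JX]. None of these results allows branching.

In Euclidean signature, two-valued Lipschitz stationary graphs are studied in [HS, BMW]. For any number of values, Luchese [Lu] and Stanbury [St] obtain $C^{1,\alpha}$ regularity of harmonic multi-valued functions, and of stationary graphs of small slope, *assuming* $W^{2,2}$ regularity or a singular set of zero capacity.

### New results

**Theorem A (removable singularities).** *Let $\Omega\subset\mathbb R^n$ be open, and let $\Sigma\subset\Omega$ be relatively closed with $\mathcal H^{n-1}(\Sigma)=0$. Let $T$ be a subvariety of $(\Omega\setminus\Sigma)\times\mathbb R^n$ with $N(T)=\emptyset$.*

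1. *The extension $\bar T$ of $T$ by zero is a subvariety of $\Omega\times\mathbb R^n$.*
2. *Suppose $\Sigma$ has zero capacity. Then $N(\bar T)$ is the union of the null segments in $\operatorname{spt}\bar T$. Each of its points lies in the convex hull of the far endpoints of null segments issuing from it. If $\Sigma$ is compact, or contains no segment, then $N(\bar T)=\emptyset$, so Theorem B applies at every point.*
3. *If $\mathcal H^{n-2}(\Sigma)=0$ and $T$ is a closed submanifold, then $\bar T$ is an analytic immersed submanifold off $N(\bar T)$. It is a graph over $\Omega$ if $\Omega$ is convex and $T$ is connected.*

**Theorem B (regularity).** *Near any point of $\operatorname{spt}T\setminus N(T)$, a subvariety $T$ is the graph of a $Q$-valued map $v(u)$ whose jet $\sum_i[\![(v_i,Dv_i)]\!]$ lies in $W^{1,2}\cap C^{0,\alpha}$ for some $\alpha>0$. The tangent cone there is unique and is a sum of planes. Every entire Lipschitz $Q$-valued map with $Dv_i\in\mathcal S$ a.e. is a sum of affine maps.*

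**Theorem C (cones).** *Let $C$ be a conical subvariety of $\mathbf D^n$. Then $\rho>0$ on $\operatorname{spt}C\setminus\{0\}$. Moreover, $C$ is a finite sum of planes if either*

1. *$N(C)$ has zero capacity, or*
2. *$n=3$.*

Theorem A contains [HL, Theorem 7.1]. Branching does occur at the critical size $n-2$: near $0$, the graph $y=\nabla\operatorname{Re}(x_1+ix_2)^{2+1/Q}$ is a subvariety that is exactly $C^{1,1/Q}$. Null segments occur in Pogorelov's example [HL, Example 7.10].

Theorem C(1) covers all uniformly space-like cones, and all cones that are split SLAG submanifolds off a set of $\sigma$-finite $\mathcal H^{n-2}$-measure. I do not settle the case where $n\ge4$ and $N(C)$ has positive capacity.

## 2. Preliminaries

We use Almgren's theory of $Q$-valued maps $Y=\sum_i[\![Y_i]\!]$, with metric $\mathcal G$, as presented in [DS1, DS2, DS3]. Integrands are summed over sheets.

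**(F1)** There is a bi-Lipschitz embedding $\xi$ of the space of $Q$-points into a Euclidean space. The chain rule, the Rellich and Morrey theorems, and Lipschitz extension and truncation hold. Also $DY_i=DY_j$ a.e. on $\{Y_i=Y_j\}$.

**(F2)** The graph of a Lipschitz $Q$-valued map is a cycle. By Lipschitz truncation it follows that, for $Y\in W^{1,2}$,
$$\int(\partial_kF\,\partial_lG-\partial_lF\,\partial_kG)=0. \tag{1}$$
Here $F,G$ are $C^1$ functions of $(u,Y_i)$, with bounded derivatives in $Y_i$ and derivatives in $u$ of linear growth. The function $G$ has compact support in $u$, and $\partial_k$ is the total derivative.

**(F3)** A Dir-minimizer satisfies an interior $C^{0,\alpha_0}$ seminorm estimate in terms of its energy. If it has zero mean and is not identically $Q[\![0]\!]$ on a connected domain, then its zero set has dimension at most $n-2$.

**(F4)** If $g_k$ have bounded energy on a ball, then along a subsequence $\mathcal G\big(g_k,\sum_j(H^j+y^j_k)\big)\to0$ in $L^2$. Here the $H^j$ are multi-valued $W^{1,2}$ maps obeying the same energy bound, and the translations satisfy $|y_k^i-y_k^j|\to\infty$ for $i\neq j$ [DS3, Lemma 3.2].

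The first lemma is a variant of the Jerrard–Soner slicing estimate.

**Lemma 1.** *Let $T$ be a locally integer rectifiable cycle whose tangent planes are positively oriented graphs $y=Mx$ with $\|M\|\le L$. Near each $p=(x_0,y_0)\in\operatorname{spt}T$, it is the graph of a $Q$-valued map $F$ with $F(x_0)=Q[\![y_0]\!]$. The values of $F$ at $x$ and $x'$ can be matched within distance $L|x-x'|$.*

*Proof.* Work in a product of balls. Let $\mu_x$ be the slices of $T$, which are positive integer-valued measures. Since $\partial T=0$,
$$\iint(D_x\psi\cdot w+D_y\psi\cdot Mw)\,d\mu_x\,dx=0 .$$
Take $\zeta\ge0$, $\chi$ nonincreasing and $E$ compact. Then
$$\iint\zeta(x-tw)\,\chi\big(\operatorname{dist}(y,E)-Lt|w|\big)\,d\mu_x\,dx$$
is nondecreasing in $t$ while the integrand has compact support. So for a.e. pair $x,x'$,
$$\mu_x(E)\le\mu_{x'}\{\operatorname{dist}(\cdot,E)\le L|x-x'|\}, \tag{2}$$
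provided the last set stays in the domain.

This bounds $\mu_x$ locally and makes $x\mapsto\mu_x(\psi)$ locally Lipschitz for $\psi\in C^1_c$. Hence $\mu_x$ has a weakly continuous integer-valued version satisfying (2) for all pairs. If $\mu_{x_0}$ has the atom $Q\delta_{y_0}$, then (2) shows that nearby slices have mass exactly $Q$ near $y_0$. Hall's marriage theorem gives the matching. ∎

For a subvariety we may take $L=1$. We call this graph the *germ* at $p$. Segments in the base have $1$-Lipschitz lifts through any prescribed point. On the germ $\rho(X-p)\ge0$, and equality forces the segment $[p,X]$ to lie in $\operatorname{spt}T$.

Put $\mathcal S_\Lambda=\{A\in\mathcal S:\Lambda^{-1}\le A\le\Lambda\}$.

**Lemma 2.** *Let $g_k$ be multi-valued maps into $\mathbb R^n\otimes\mathbb R^m$ with bounded energy. Let $H\in W^{1,2}$ be multi-valued and $A_0\in\mathcal S_\Lambda$. Suppose that each column of each $g_{k,i}$ has symmetric derivative. Suppose also that, for every $\chi\in C_c$,*
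$$\textstyle\sum_i\chi(g_{k,i})\to\sum_i\chi(H_i)\ \text{ in measure},\qquad \sum_i\chi(g_{k,i})\,|\operatorname{tr}(A_0^{-1}Dg_{k,i})|\to0\ \text{ in }L^1,$$
*the trace being taken columnwise. Then $H$ is locally Dir-minimizing after linear changes of variables controlled by $\Lambda$.*

*Proof.* Replacing $g(u)$ by $A_0^{-1/2}g(A_0^{-1/2}u)$, we may assume $A_0=I$.

The linear constraints pass to the limit. For a rational ball $D$ in the target, take a smooth vector field $\chi$ supported in $2D$ and equal to the identity on $D$. Then $\sum\chi(g_{k,i})\rightharpoonup\sum\chi(H_i)$ in $W^{1,2}$. On the set where $H$ has no value in $3D\setminus\frac12D$, the sheets of $g_k$ lying in $2D\setminus D$ contribute $o(1)$ in $L^1$ to the derivative. Varying $D$, we find that each column of each $H_i$ has symmetric trace-free derivative.

For a square matrix $M$,
$$|M|^2+\big[(\operatorname{tr}M)^2-\operatorname{tr}(M^2)\big]=(\operatorname{tr}M)^2+\tfrac12|M-M^T|^2 .$$
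By (1), compactly supported modifications do not change the integral of the bracket. The right side vanishes for $H$, so $H$ minimizes. ∎

## 3. Basic estimates

A *solution* is a locally Lipschitz $Q$-valued map $v(u)$ with $A_i=Dv_i\in\mathcal S_\Lambda$ a.e. By Lemma 1 in null coordinates, a subvariety is locally the graph of a solution off $N(T)$. Single-valued solutions are analytic, by the Evans–Krylov theorem. Unless stated otherwise, constants depend on $n,Q,\Lambda$. Write
$$S_i=A_i^{-1},\qquad A=\textstyle\sum[\![A_i]\!],\qquad J=\sum[\![(v_i,A_i)]\!].$$

Locally uniform limits of solutions are solutions. Indeed, the graphs converge as integral currents, and the conditions on the tangent plane are linear equations and inequalities among the components of the current.

Since $S_i=\operatorname{cof}A_i$, (F2) gives the Piola identity $\int S_i:D\psi=0$ for compactly supported $\psi=\psi(u,v_i)$. If $v'$ is a second solution, applying (F2) to $\sum_{i,j}[\![(v_i,v'_j)]\!]$ allows $\psi$ to depend on $v'_j$ too. Take $\psi=\eta^2(v_i-v'_j)$ and use $-(S-S'):(A-A')\ge\Lambda^{-2}|A-A'|^2$. This gives
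$$\int\eta^2\sum_{i,j}|A_i-A'_j|^2\le C\int|D\eta|^2\sum_{i,j}|v_i-v'_j|^2. \tag{3}$$

**Monotonicity** (compare [BS]). Let $K$ be the set where all $Q$ values of $v$ coincide. Given $z\in K$, translate so that $z=0$ and $v(0)=Q[\![0]\!]$. Integration along rays gives $\Lambda^{-1}|u|^2\le\rho\le\Lambda|u|^2$ on the graph. With $\chi(t)=(1-t)_+^2$, set
$$\Theta(z,r)=r^{-n}\int\chi(\rho/r^2)\,du\le C .$$
Add the identities $\int S:D(\chi v)=0$ and $\int\operatorname{div}(\chi u)=0$, where $\chi=\chi(\rho/r^2)$. The result is
$$\partial_r\Theta=\tfrac12r^{-n-3}\int\chi'(\rho/r^2)\,(v-Au)\cdot S(v-Au)\,du\le0 .$$
If $\Theta$ is constant, then $v_i=A_iu$ a.e., so $v$ is $1$-homogeneous. Also $\Theta$ is continuous under uniform convergence. In particular, blow-ups at points of $K$ are cones.

**Lemma 3.** *If $J\in W^{1,1}_{\rm loc}$, then on each sheet $\partial_kA_{lm}$ is totally symmetric, $\operatorname{tr}(S\,\partial_kA)=0$, and $\sum_k\partial_kS_{km}=0$. If $J\in W^{1,2}_{\rm loc}$, then for every $Q$-point $P$,*
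$$\int_{B_r}|DA|^2\le Cr^{-2}\int_{B_{2r}}\mathcal G(A,P)^2. \tag{4}$$

*Proof.* For each $\chi\in C^2$, the Hessian of $\sum_i\chi(v_i)$ is symmetric. Varying $\chi$ and using (F1) gives the symmetry. The other two identities follow from $\det A=1$. Consequently
$$\mathcal N:=\sum_{k,l,m}(\partial_kS_{km}\,\partial_lA_{lm}-\partial_lS_{km}\,\partial_kA_{lm})=\sum_l\operatorname{tr}(S\,\partial_lA\,S\,\partial_lA)\ge\Lambda^{-2}|DA|^2. \tag{5}$$

Extend $S(A)$ from $\mathcal S_\Lambda$ smoothly with compact support. Then $\mathcal N=\sum_{k,l}d\beta_{kl}(\partial_kA,\partial_lA)$ for the $1$-forms $\beta_{kl}=\sum_mS_{km}\,dA_{lm}$.

By subtracting exact forms, we can make each $\beta=\beta_{kl}$ vanish at the points of $P$ while keeping its Lipschitz constant bounded. At the first point, subtract a constant form. If a further point $q$ is at distance $d$ from those already treated, then $|\beta(q)|\le Cd$. Subtract the differential of an affine function vanishing at $q$, cut off in $B_d(q)$.

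Now (1) gives $\int\eta^2\mathcal N\le C\int\eta|D\eta|\,\mathcal G(A,P)|DA|$, and (4) follows. ∎

The next lemma uses the truncation method of Lewis [Le] and Faraco–Zhong [FZ].

**Lemma 4.** *There is $\gamma_0>0$ such that, if $J\in W^{1,2-\gamma}_{\rm loc}$ with $0<\gamma\le\gamma_0$, then $J\in W^{1,2}_{\rm loc}$.*

*Proof.* For a cutoff $\zeta$, let $Y=\sum[\![\zeta\,(S_i,A_i)]\!]$ and $g=|DY|$. Let $M$ be the maximal function of $g$. By (5), $g^2\le C\mathcal N(DY)+C|D\zeta|^2$.

There is a compactly supported $C\lambda$-Lipschitz map $Y_\lambda$ equal to $Y$ on $\{M\le\lambda\}$. By (1), $\int\mathcal N(DY_\lambda)=0$. Hence
$$\int_{\{M\le\lambda\}}g^2\le C_\zeta+C\lambda^2|\{M>\lambda\}| .$$
For $k\ge1$ put $w(t)=\min(1,(k/t)^\gamma)$ and $\Phi(t)=t^2w(t)$. Integrating against $\gamma k^\gamma\lambda^{-1-\gamma}d\lambda$ on $(k,\infty)$ gives
$$\int g^2w(M)\le C_\zeta+C\gamma\int\Phi(M).$$

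Assume $\gamma\le\frac12$. Then $\Phi(t)/t^{3/2}$ is nondecreasing and $\Phi(t)/t^2$ is nonincreasing. So the maximal inequality $\int\Phi(M)\le C_n\int\Phi(g)<\infty$ holds with $C_n$ independent of $k$ and $\gamma$. Distinguishing whether $g\le\epsilon M$, we also have $\Phi(g)\le\epsilon\Phi(M)+\epsilon^{-1}g^2w(M)$. Thus $\int\Phi(M)\le4C_n^2\int g^2w(M)$.

For small $\gamma$ these inequalities bound $\int\Phi(M)$ independently of $k$. Let $k\to\infty$. ∎

## 4. Second derivatives exist

**Proposition 5.** *Every solution has $J\in W^{1,2}_{\rm loc}$.*

The idea is that, at each scale, either the bad set is nearly of codimension two or the sheets approach each other quickly. This gives $J\in W^{1,p}$ for $p$ just below $2$, and Lemma 4 then applies.

Let $h(z,r)^2$ be the average of $\sum_{i,j}|v_i-v_j|^2$ over $B_r(z)$. Then $h(z,r)\le Cr$ for $z\in K$. Call $z\in K$ *$\delta$-conical* if $v$ is defined on $B_{\Lambda/\delta}(z)$ and $\Theta(z,0+)-\Theta(z,1/\delta)\le\delta$. This property is preserved under magnification.

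We use the following *difference blow-up*. Suppose that $v^k\to Q[\![A_0u]\!]$ uniformly on $B_R$, and that $t_k=h_k(0,R)>0$. By (3), $A^k_i\to A_0$ in $L^2_{\rm loc}$. Again by (3), the maps $\sum_{i,j}[\![(v_i^k-v^k_j)/t_k]\!]$ have locally bounded energy, so they subconverge in $L^2_{\rm loc}$ to a map $H$ of zero mean. Since $\det A_i=\det A_j$,
$$|\operatorname{tr}A_0^{-1}(A_i-A_j)|\le C\big(|A_i-A_0|+|A_j-A_0|\big)|A_i-A_j| .$$
So Lemma 2 and (F3) apply to $H$.

**Lemma 6.** *There are $\theta\in(0,\frac14)$ and $\delta>0$ such that $h(z,\theta r)\le\frac12h(z,r)$ whenever $z$ is $\delta$-conical and $r\le1$.*

*Proof.* Take $z=0$ and write $h(r)=h(0,r)$. We claim that $h(\theta)>\frac12h(1)$ implies $h(\theta^2)>\frac12h(\theta)$.

Otherwise take counterexamples with $\delta_k\to0$. They subconverge to a cone. For a cone $h(\theta)=\theta h(1)$, so the limit has $h\equiv0$. It is therefore single-valued with multiplicity $Q$, hence linear. The difference blow-up on $B_1$ has root mean square $h_H(\theta)\ge\frac12$ on $B_\theta$. By (F3) we may fix $\theta$ in advance so that $|H|$ oscillates by at most $\frac1{10}$ on $B_\theta$. Then $h_H(\theta^2)\ge h_H(\theta)-\frac1{10}>\frac12h_H(\theta)$, a contradiction.

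If the lemma failed at $r$, iterating the claim would give $h(\theta^jr)\ge2^{-j}h(r)>0$ for all $j$. This contradicts $h(\theta^jr)\le C\theta^jr$. ∎

**Lemma 7.** *Fix $s>0$ and put $c(z,r)=h(z,4r)^s\,r^{n-2+s}$. There are $\delta,\theta_0>0$ with the following property. Every compact set $P\subset\bar B_1$ of $\delta$-conical points with $0\in P$ is covered by finitely many balls $B_{r_j}(z_j)$ such that*
$$z_j\in P,\qquad\theta_0\le r_j\le\tfrac14,\qquad\textstyle\sum_jc(z_j,r_j)\le c(0,1).$$

*Proof.* If $h(0,2)\le\tau h(0,4)$ for a small $\tau=\tau(n,s)$, then boundedly many balls of radius $\frac14$ suffice. So counterexamples with $\delta_k,\theta_{0,k}\to0$ satisfy $h_k(0,2)>\tau h_k(0,4)$. Pass to limits $v^k\to v$ and $P_k\to P$. The graph of $v$ is a cone about each of its points over $P$, so it is invariant under translation by their span.

We claim that $\dim P\le n-2$. This is clear unless the span of $P$ contains a hyperplane $\nu^\perp$. In that case all the matrices $A_i(u)$ agree on $\nu^\perp$. Any two then differ by a multiple of $\nu\otimes\nu$ and have the same determinant, so they are equal. Thus $v=Q[\![A_0u]\!]$. The difference blow-up $H$ on $B_4$ is nonzero, because $h_k(0,2)>\tau h_k(0,4)$. By Lemma 6 and the continuity of $H$, it vanishes on $P$. The claim follows from (F3).

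Hence $P$ has a finite cover by open balls with $\sum r_j^{n-2+s}$ as small as we like. Doubling the radii and recentring, we cover $P_k$ for large $k$ by balls centred on $P_k$. Lemma 6 gives $h_k(z_j,4r_j)\le Ch_k(0,4)$. So this cover has the required properties, a contradiction. ∎

*Proof of Proposition 5.* We induct on $Q$; the case $Q=1$ is classical. Let $Z$ be the closed set of points near which $J\notin W^{1,2}$. Off $K$ the solution splits locally into solutions with fewer values, so $Z\subset K$. Suppose $Z\ne\emptyset$.

Fix a small $\gamma\le\gamma_0$. Put $p=2-\gamma$ and $s=\gamma/3$, and take $\delta,\theta_0$ from Lemma 7. Choose $z_0\in Z$ and $r$ with $\Theta(z_0,r)>\sup_Z\Theta(\cdot,0+)-\delta$. The same inequality holds at nearby points of $Z$. After magnifying about $z_0$, we may assume that $0\in Z$ and that every point of $Z\cap\bar B_1$ is $\delta$-conical.

*Step 1: a Whitney sum.* Bars denote averages over sheets. Put $E^2=\sum_i|A_i-\bar A|^2$ and $d=\operatorname{dist}(\cdot,Z)$. Cover $B_{1/2}\setminus Z$ by balls $B$ of radius $r_B=d(\text{centre})/8$ whose doubles have bounded overlap. Let $\epsilon_B^2$ be the average of $E^2$ over $2B$. We claim that
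$$\sum_Br_B^{n-p}\epsilon_B^\gamma<\infty. \tag{6}$$

For small $t$, iterating Lemma 7 covers $Z\cap\bar B_1$ by balls with $4t\le r_j\le4t/\theta_0$ and $\sum c(z_j,r_j)\le C$. If $t\le8r_B\le2t$, then $4B\subset B_{2r_j}(z_j)$ for some $j$, and each $j$ serves boundedly many $B$. By (3), $\epsilon_B\le Ch(z_j,4r_j)/t$. So these balls contribute at most
$$C\sum_jh(z_j,4r_j)^{3s}\,t^{n-2}\le Ct^s\sum_jc(z_j,r_j)\le Ct^s .$$
Summing over dyadic $t$ proves (6).

*Step 2: the average.* Put $R=\bar S-\bar A^{-1}$. Then $|R|\le CE$, and $|DR|\le CE|DA|$ off $Z$. By (4), $\int_B|DA|^2\le Cr_B^{n-2}$. Since $E$ is bounded, Hölder's inequality gives
$$\int_B\big(|DR|+E/d\big)^p\le Cr_B^{n-p}\epsilon_B^\gamma .$$
Also $R=0$ a.e. on $Z$. Multiplying $R$ by cutoffs that vanish on $\{d<t\}$ and letting $t\to0$, we get $R\in W^{1,p}(B_{1/2})$.

Let $D^\tau$ be a difference quotient with step $\tau e$, let $\eta$ be a cutoff, and put $w=\eta D^\tau\bar v$. The operator $\mathcal M[\,\cdot\,]=\bar A(u+\tau e)^{-1}[\,\cdot\,]\,\bar A(u)^{-1}$ on matrices is symmetric, with spectrum in $[\Lambda^{-2},\Lambda^2]$. We have
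$$\mathcal M[Dw]=\eta D^\tau R-\eta D^\tau\bar S+O(1).$$
By the Piola identity, $\operatorname{div}(\eta D^\tau\bar S)=D^\tau\bar S\cdot D\eta$. As $\bar S$ is bounded, $\operatorname{div}\mathcal M[Dw]$ is bounded in $W^{-1,p}$ uniformly in $\tau$.

Now use Meyers' argument. Write
$$\Delta w=\operatorname{div}\big((I-\Lambda^{-2}\mathcal M)[Dw]\big)+\Lambda^{-2}\operatorname{div}\mathcal M[Dw].$$
The $L^p$ norm of $D\Delta^{-1}\operatorname{div}$, with Dirichlet conditions on a ball, tends to $1$ as $p\to2$. So if $\gamma$ was chosen small, $\|Dw\|_p\le C$. Hence $\bar A\in W^{1,p}_{\rm loc}(B_{1/2})$.

*Step 3: the jet.* Apply (4) with $P$ equal to $Q$ copies of the mean of $\bar A$ over $2B$. The Sobolev–Poincaré inequality gives
$$\int_B|DA|^p\le Cr_B^{n-p}\epsilon_B^p+C\int_{2B}|D\bar A|^p .$$
By (6), $|DJ|\in L^p(B_{1/4}\setminus Z)$. The function $\xi(J)-\xi(Q[\![(\bar v,\bar A)]\!])$ vanishes a.e. on $Z$ and is bounded by $C(d+E)$. The cutoff argument of Step 2 puts it in $W^{1,p}(B_{1/4})$. So $J\in W^{1,p}(B_{1/4})$, and Lemma 4 contradicts $0\in Z$. ∎

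## 5. Proof of Theorem A

Let $T$ be a subvariety. Off $N(T)$ define $\langle\nabla F,\nabla G\rangle=\sum S_{kl}\,\partial_kF\,\partial_lG$. Let $\Delta$ be the associated weak Laplacian for the measure $du$. Test functions are $C^1$ functions of $(X,A)$ with compact $X$-support off $N(T)$.

By Proposition 5 and Lemma 3, $\Delta u=\Delta v=0$. Moreover
$$\Delta A_{ab}=\operatorname{tr}(S\,\partial_aA\,S\,\partial_bA).$$
To see this, sum over repeated indices and write
$$S_{kl}\,\partial_kA_{ab}\,\partial_l\psi=-\partial_aS_{kl}\,\partial_l(A_{kb}\psi)+\psi\,\partial_aS_{kl}\,\partial_lA_{kb}.$$
The first term on the right integrates to zero, by (1) and $\partial_lS_{kl}=0$. So the Laplacian of any $C^2$ function of $(X,A)$ is given by the classical chain rule.

Put $W=\operatorname{tr}A+\operatorname{tr}S$ and $|X|^2=|u|^2+|v|^2$. Then $\Delta\rho=2n$, $\Delta|X|^2=2W$, and $|\nabla\psi|^2\le W|D\psi|^2$ for $\psi=\psi(u,v)$. Also $W\,du\le2\det(I+A)\,du=2^{n+1}dx$. If $N(T)$ has zero capacity, its cutoffs $\zeta_j(x)$ therefore satisfy, on compact sets,
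$$\int|\nabla\zeta_j|^2\,du\to0. \tag{7}$$

We need a form of Yuan's Jacobi inequality [Y] for $\ell=\log\det(I+A)$. Diagonalize $A$ at a point, with eigenvalues $\lambda_i$. Put $t_i=\lambda_i/(1+\lambda_i)$ and $c_{ijk}=\partial_kA_{ij}/\sqrt{\lambda_i\lambda_j\lambda_k}$. Since $\sum_ic_{iik}=0$,
$$\Delta\ell=\sum_{i,j,k}t_i(1-t_j)c_{ijk}^2\ge\sum_{i\ne k}(t_i-t_k)^2c_{iik}^2,\qquad|\nabla\ell|^2=\sum_k\Big(\sum_{i\ne k}(t_i-t_k)c_{iik}\Big)^2 .$$
Thus $|\nabla\ell|^2\le(n-1)\Delta\ell$, and $f=e^{-\ell/n}\in(0,1)$ satisfies
$$\Delta f\le-n^{-2}f\,\Delta\ell\le0 . \tag{8}$$
Moreover, $\Delta\ell=0$ only where $DA=0$.

**Proposition 8.** *Suppose $N(T)$ has zero capacity and $p=(x_0,y_0)\in N(T)$. For small $r$, the point $p$ lies in the convex hull of the set $\mathcal Z$ of points $X$ of the germ at $p$ with $|x-x_0|=r$ and $\rho(X-p)=0$.*

*Proof.* This is a weak form of Pogorelov's estimate. Translate so that $p=0$, and assume $|X|\le1$ on the germ. If $0\notin\operatorname{conv}\mathcal Z$, there is an affine function $L$ with $L(0)>0$ and $L<0$ on $\mathcal Z$. For large $M$, the function $\eta=L-M\rho$ is negative on the germ over $|x|=r$. Over $|x|<r$ set
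$$g=-\log(f+\epsilon),\qquad H=e^{g}\,\eta_+^3\,e^{|X|^2/4}.$$
The function $H$ is bounded, and $\Delta g\ge|\nabla g|^2$ by (8). Where $\eta>0$, the Cauchy–Schwarz inequality gives
$$3|\nabla\log\eta|^2\le|\nabla\log H|^2+|\nabla g|^2+W/4 .$$
It follows that $\Delta H\ge H\,(W/4-6nM/\eta)$.

Since $e^g\le1/f\le W$, there is a constant $k$, independent of $\epsilon$, such that $\Delta H\ge HW/8$ on $\{H>k\}$. Testing with $(H-k)_+^2(1-\zeta_j)^2$ gives
$$\tfrac18\int(H-k)_+^2(1-\zeta_j)^2HW\le\tfrac12\int(H-k)_+^3|\nabla\zeta_j|^2\to0 .$$
So $H\le k$. Letting $\epsilon\to0$ bounds $\det(I+A)$ near $p$, a contradiction. ∎

*Proof of Theorem A.* (1) Fix a ball $B\Subset\Omega$ and $x\in B\setminus\Sigma$. For a.e. $x'\in B$ the segment $[x,x']$ misses $\Sigma$. Applying (2) along it bounds $\mu_{x'}(B_R)$ uniformly in $x'$, for each $R$. So $\bar T$ has locally finite mass. Cutoffs around $\Sigma$ that tend to $0$ in $W^{1,1}$ then show $\partial\bar T=0$.

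(2) Near a point $p\notin N(\bar T)$ of the support we have $\rho(X-p)\ge c|X-p|^2$. So all null segments lie in $N(\bar T)$. Proposition 8 and the remark after Lemma 1 give the converse and the convex hull property. Null segments project to segments in $\Sigma$, so there are none if $\Sigma$ contains no segment.

If $\Sigma$ is compact and $N(\bar T)\neq\emptyset$, then $q=2|x|^2-|y|^2$ attains its maximum over $N(\bar T)$ at some $p$. Write $p=\sum\lambda_jX_j$ as a convex combination, with $X_j\in N(\bar T)$ and $X_j-p$ nonzero and null. Then $\sum\lambda_jq(X_j)=q(p)+\sum\lambda_jq(X_j-p)>q(p)$, a contradiction.

(3) The submanifold is a covering of $\Omega\setminus\Sigma$ [HL, Proposition 7.6]. For convex open $B\subset\Omega$, the set $B\setminus\Sigma$ is simply connected. So each component over it is a graph, and extends to a $1$-Lipschitz graph over $B$. Off $N(\bar T)$ these graphs are single-valued solutions, hence analytic. ∎

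## 6. Proof of Theorem C

By Lemma 1, $C$ is the graph of a homogeneous $Q$-valued map over $z=u+v$. The position vector is tangent to $C$, so $v=Au$ a.e. Hence $\varphi=\rho/2\ge0$, and $d\varphi=v\cdot du=u\cdot dv$ on $C$.

A segment in $z$ with velocity $w$ has, through any point above it, a lift satisfying
$$\dot u\cdot w,\ \dot v\cdot w\in[0,|w|^2],\qquad\dot\varphi=v\cdot\dot u .$$
The first condition follows from $\dot u\cdot\dot v\ge0$. The second holds for a.e. segment of a parallel family and survives limits.

For $\alpha_j\in(0,1)$, the maps $\big(\alpha_ju_j+(1-\alpha_j)v_j\big)_j$ are proper on $\operatorname{spt}C$, because $\rho\ge0$. They have positive Jacobian and degree $Q$. Letting each $\alpha_j$ tend to $0$ or $1$, Fatou's lemma gives
$$\text{each projection }(u_I,v_{I^c}),\ I\subset\{1,\dots,n\},\ \text{has multiplicity at most }Q\text{ a.e.} \tag{9}$$

### 6.1. There are no null rays

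**Step 1. Sign conditions.** Let $e=(a,b)\ne0$, in null coordinates, be a point of $\operatorname{spt}C$ with $a\cdot b=0$. By homogeneity, the germ at $e$ extends over a convex cone, and all its sheets contain the ray $\mathbb R_+e$. So $\rho(X-\lambda e)\ge0$ on it for every $\lambda>0$. Letting $\lambda\to\infty$,
$$a\cdot v+b\cdot u\le0\quad\text{on }\operatorname{spt}C\text{, in a conical neighbourhood of }e. \tag{10}$$

Suppose now that $a,b\ne0$. For $\lambda$ near $1$, put $g=\varphi-\lambda b\cdot u+\frac12|v-\lambda b|^2$. Along lifts, $\dot g=(v-\lambda b)\cdot w$ and $0\le\ddot g\le|w|^2$. Both $g$ and $\dot g$ vanish at $\lambda e$, so $g\ge0$ on the germ. Moving from a point near $e$ by $w=\lambda b-v$ then gives $\varphi\ge\lambda b\cdot u$. Symmetrically, $\varphi\ge a\cdot v$.

A point of the germ over $z=a+\lambda b$ has the form $(a+w,\lambda b-w)$. There
$$2\varphi=a\cdot v+\lambda b\cdot u-|w|^2\le2\varphi-|w|^2,$$
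so $w=0$. Thus *all* sheets of the germ pass through $(a,\lambda b)$. By connectedness, $(a,\lambda b)\in\operatorname{spt}C$ for every $\lambda>0$. Hence $(a,0)$ and $(0,b)$ lie in $\operatorname{spt}C$.

It also follows that a lift of $z+tb$ starting close to $e$ stays close to $(a,(1+t)b)$ on any fixed time interval. It therefore enters the neighbourhood of $(0,b)$ where $b\cdot u\le0$ by (10). Since $b\cdot u$ is nondecreasing along the lift,
$$b\cdot u\le0\quad\text{on }\operatorname{spt}C\text{ near }(a,b). \tag{11}$$

By the symmetry $u\leftrightarrow v$, it remains to exclude a point $(a,0)\in\operatorname{spt}C$ with $a=e_1$. Suppose there is one. Write $u=(t,u'')$. Using (10), choose $r$ so that $v_1\le0$ on $\operatorname{spt}C\cap\{|u''|,|v|\le2rt\}$.

**Step 2. A blow-up has positive $u$-volume.** Let $C_k$ be the image of $C$ under $(u,v)\mapsto((u-a)/s_k,\,v)$, where $s_k\to0$. These are Lagrangian Lipschitz multigraphs over $z$, with $0\le P:=\partial u/\partial z\le I$. After discarding sheets that go to infinity, they subconverge to such a multigraph $C'$ containing $0$. We work in $\{|v|<r\}$.

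If $(u,b)\in\operatorname{spt}C'$, then $(a,b)\in\operatorname{spt}C$. This point is null, since $b_1\le0\le\rho$. So (11) gives $u\cdot b\le0$. In the new coordinates on $C_k$, the original function $\rho$ satisfies
$$0\le\rho/s_k\le u\cdot v,\qquad d(\rho/s_k)=2v\cdot du .$$
Hence $u\cdot v=0$ on $\operatorname{spt}C'$, and $\rho/s_k\to0$ locally uniformly. It follows that $v\cdot du=0$ on $C'$. As $C'$ is Lagrangian, the field $(0,v)$ is tangent to it. So the cycle $C'$ is invariant under $v\mapsto\lambda v$.

Let $m$ be the largest rank that $P$ attains on a subset of $C'$ of positive measure. We claim that $m=n$.

Suppose $m<n$. Choose a generic orthogonal splitting $\mathbb R^n=\mathbb R^m\times\mathbb R\times\mathbb R^{n-m-1}$, and denote components by superscripts $(1),(2),(3)$. The form $du^{(1)}\wedge dv^{(2)}\wedge dv^{(3)}$ is then nonzero on $C'$. By integral geometry, the set
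$$\Gamma=\operatorname{spt}C'\cap\{|v|=r/2,\ v^{(2)}=0,\ v^{(3)}=0\}$$
has dimension at most $m-1$. (It is empty if $m=0$.)

Slice by $(u^{(1)},v^{(3)})$. The one-dimensional slices of $C_k$ decompose into curves. Along these curves $u^{(2)}$ and $v^{(2)}$ strictly increase, because the principal minors of $A$ are positive.

Let $\sigma_{m+1}$ be the elementary symmetric function. On compact sets $\int_{C_k}\sigma_{m+1}(P)\,dz\to0$, since the integrand is a constant-coefficient form that vanishes on $C'$. It dominates all minors of $P$ of order $m+1$. So along a subsequence, at a.e. level, the slices converge to those of $C'$ and the variation of $u$ on them tends to $0$ locally.

Choose a generic level $(c,c')$ with $c\notin u^{(1)}(\Gamma)$ at which the slice of $C'$ contains a point $(u_0,v_0)$. By invariance, for a.e. small $\lambda$ the slice at $(c,\lambda c')$ contains $(u_0,\lambda v_0)$. In the corresponding slice of $C_k$, follow a curve passing near this point in both directions until it meets $|v|=r/2$. As $k\to\infty$, its initial and final points subconverge to $(u_0,b^-_\lambda)$ and $(u_0,b^+_\lambda)$.

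Let $b^\pm$ be subsequential limits of $b_\lambda^\pm$ as $\lambda\to0$. Then $(u_0,b^\pm)\in\operatorname{spt}C'\setminus\Gamma$, and $v^{(2)}$ increases along the curves. Hence
$$b^\pm\cdot u_0=0,\qquad b^{\pm(3)}=0,\qquad b^{-(2)}<0<b^{+(2)} .$$
For small $\lambda$ and then large $k$, (11) gives $b^\pm\cdot(u-u_0)\le0$ at the respective endpoints of the curve. There $u^{(1)}=u_0^{(1)}$. So $u^{(2)}\ge u_0^{(2)}$ at the initial point, and $u^{(2)}\le u_0^{(2)}$ at the final point. This contradicts strict monotonicity, and proves that $m=n$.

Where the rank is $n$, we have $v=0$, since $(0,v)$ is tangent. Return to $C$ and dilate by $1/s_k$. We obtain $R,c_0>0$ such that the part of $C$ in
$$\{|t-1/s_k|\le R,\ |u''|\le R,\ |v|\le rt/2\} \tag{12}$$
has volume at least $c_0$. On this part $u''\cdot v''=o(t)$, because $u\cdot v=v_1=0$ on $\operatorname{spt}C'$.

**Step 3. The volume persists.** Put $Y=\varphi-tv_1=u''\cdot v''-\varphi$. In our region $Y\ge\varphi\ge0$. Also $\partial_1Y=-tA_{11}$, and $Y=o(t)$ on (12).

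Take cutoffs $\psi(u'')$ and $\kappa=\kappa(v/t)$ equal to $1$ on (12), with $\kappa$ radially nonincreasing and supported in $|v|<rt$. For $h>0$ set
$$V(\tau)=\int_{C\cap\{t=\tau\}}\psi\,\kappa^2e^{-Y/h}\,du'' .$$
Since $|Ae_1|^2\le A_{11}\operatorname{tr}A$,
$$\partial_1(\kappa^2e^{-Y/h})\ge e^{-Y/h}\Big(\frac{\kappa^2tA_{11}}h-\frac{C\kappa\sqrt{A_{11}\operatorname{tr}A}}t\Big)\ge-\frac{Ch\operatorname{tr}A}{t^3}.$$
By (9), the integral of $\operatorname{tr}A\,du$ over $\operatorname{spt}(\psi\kappa)\cap\{\tau\le t\le2\tau\}$ is at most $C\tau^2$. So Stokes' theorem gives $V(\tau')\ge V(\tau)-Ch/\tau$ for a.e. large $\tau<\tau'$.

Take $h=\epsilon/s_k$, with $\epsilon$ small and then $k$ large, and start from a slice of (12). We conclude that $V(\tau)\ge c_1>0$ for a.e. large $\tau$. Keep this $h$ fixed.

**Step 4. The contradiction.** Let $\omega=\zeta(t/\tau)\psi\kappa^2$, where $\zeta\in C_c^\infty(0,\infty)$ is a cutoff equal to $1$ on $[1,2]$. From $\int\partial_j(\omega e^{-\varphi/h}\arctan v_j)\,du=0$ and (9),
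$$\int\omega\,e^{-\varphi/h}\,v_j\arctan v_j\,du\le Ch\int\Big(|\partial_j\omega|+\frac{\omega A_{jj}}{1+v_j^2}\Big)du\le C'\tau .$$
Combine this with Step 3, the inequality $Y\ge\varphi$, and Chebyshev's inequality. There is $M$, independent of $\tau$, such that $C\cap\{|v|\le M\}$ has volume at least $c_1\tau/2$ for all large $\tau$. But $du=dv$ on $C$, so (9) bounds this volume by $Q|B_M|$. This contradiction proves that $\rho>0$ off the origin.

### 6.2. Zero capacity

Let $0\le\chi\in C_c^\infty(0,\infty)$. By §6.1, $\chi(\rho)$ has compact support on $\operatorname{spt}C$. Differentiating $v=Au$ off $N(C)$ gives $\sum_ku_k\partial_kA=0$. Hence $\langle\nabla\rho,\nabla f\rangle=2u\cdot Df=0$. Testing (8) with $\chi(\rho)(1-f)(1-\zeta_j)^2$ and using (7), we get
$$n^{-2}\int\chi(\rho)(1-\zeta_j)^2f(1-f)\,\Delta\ell\le\int\chi(\rho)|\nabla\zeta_j|^2\to0 .$$
So $DA=0$ off $N(C)$, and there $C$ is locally a sum of planes. The projection of $N(C)$ is closed and $\mathcal H^{n-1}$-null, so its complement is connected. The $Q$-tuple of planes is therefore constant. This proves Theorem C(1).

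### 6.3. Dimension three

We use a theorem of Bellettini [B], which extends work of Bellettini and Rivière. Let $\alpha$ be a contact form on a $5$-manifold. Let $\mathbf J$ be a smooth almost complex structure on $\ker\alpha$ with $d\alpha(w,\mathbf Jw)=0$ for all $w\in\ker\alpha$. Then an integral $2$-cycle whose tangent planes are positively oriented $\mathbf J$-lines is smooth off isolated points.

On $\{\rho=1\}\subset\mathbf D^3$ take
$$\alpha=v\cdot du,\qquad\mathbf J(\dot u,\dot v)=(v\times\dot v,\ u\times\dot u).$$
These satisfy the hypotheses. Since $A(Au\times A\dot u)=u\times\dot u$, the link of $C$, suitably oriented, is such a cycle. It is compact by §6.1, so it has finitely many singular points. By Theorem C(1), it suffices to show that the link is space-like at every smooth point.

Near a smooth point choose coordinates $\zeta=(p,q)$ with $X_q=\mathbf JX_p$. Put $\lambda=u_p\cdot v_p=u_q\cdot v_q\ge0$. Differentiating gives $X_{pp}+X_{qq}=-2\lambda X$, so $X$ is analytic.

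Suppose $\lambda(0)=0$. Then both $du$ and $dv$ have rank one on the tangent plane of the link. Rotating $\zeta$ and using the action of $SL_3(\mathbb R)$, we may assume that at $0$
$$X=(e_3,e_3),\qquad X_p=(e_1,0),\qquad X_q=(0,e_2).$$
The functions $v_1$ and $u_2$ vanish to order at least two. Neither vanishes identically, since $C$ is space-like a.e. By symmetry, assume that the order $k$ of $v_1$ is at most that of $u_2$.

The relation $v\cdot u_p=0$ gives $\partial_pu_3=O(|\zeta|^k)$. Hence $\lambda=\partial_pv_1+O(|\zeta|^k)$. The leading Taylor term of $v_1$ is harmonic of degree $k\ge2$, so its $p$-derivative changes sign. This contradicts $\lambda\ge0$, and proves Theorem C(2). ∎

## 7. Proof of Theorem B

By Proposition 5, $J\in W^{1,2}_{\rm loc}$. The passage to $C^{1,\alpha}$ parallels [Lu, St]. Let $\Phi(z,r)$ be the minimum over $Q$-points $P$ of the average of $\mathcal G(A,P)^2$ on $B_r(z)$.

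*Decay.* There are $\epsilon_0,\theta>0$ such that
$$\Phi(z,r)\le\epsilon_0\quad\Longrightarrow\quad\Phi(z,\theta r)\le\tfrac12\Phi(z,r). \tag{13}$$
Otherwise take counterexamples on $B_1$ with $\Phi_k=\Phi_k(0,1)\to0$. By (4), the maps $g_k=A^k/\sqrt{\Phi_k}$ have bounded energy on $B_{1/2}$. Apply (F4). Along a subsequence, $\sqrt{\Phi_k}\,y_k^j\to A^j\in\mathcal S_\Lambda$. By Lemma 3, Lemma 2 applies to $g_k-y^j_k$ and $H^j$, with $A_0=A^j$. So (F3) gives $\limsup\Phi_k(0,\theta)/\Phi_k\le C\theta^{2\alpha_0}$. For $\theta$ fixed small, this is a contradiction.

*Strong convergence.* If solutions $v^k$ converge locally uniformly to $v$, then $A^k\to A$ in $L^2_{\rm loc}$. Indeed, by (4) the jets subconverge to some $\sum[\![(v_i,A_i')]\!]$ with $A'_i\in\mathcal S_\Lambda$. Pass to the limit in $D\sum\chi(v_i^k)=\sum D\chi(v^k_i)A^k_i$. This shows that $Dv_i$ is the mean of the $A'_j$ over those $j$ with $v_j=v_i$. All these matrices have determinant one, so strict concavity of $\log\det$ gives $A_i'=Dv_i$.

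*Regularity.* Passing to a germ, assume $z\in K$. A blow-up at $z$ is a cone with $N=\emptyset$, hence a sum of planes by Theorem C. By strong convergence, $\Phi(z,r_k)\to0$ for some $r_k\to0$. Iterating (13) at all nearby centres $z'$ and using (4), we obtain
$$\int_{B_r(z')}|DJ|^2\le Cr^{n-2+2\alpha}$$
for some $\alpha>0$. Morrey's theorem gives $J\in C^{0,\alpha}$. The tangent cone is then the sum of the planes $v=A_i(z)u$.

*Entire solutions.* A blow-down of an entire solution $v$ has $0\in K$. By monotonicity, a second blow-down is a cone. By a diagonal argument, this cone is itself a blow-down of $v$. It is a sum of planes, so $\Phi(0,R_k)\to0$ for some $R_k\to\infty$. Then (13) gives $\Phi(0,r)=0$ for every $r$. Hence $DA=0$, and $\sum[\![(A_i,v_i-A_iu)]\!]$ is constant. So $v$ is a sum of affine maps. ∎

## References

[B] C. Bellettini, *Almost complex structures and calibrated integral cycles in contact 5-manifolds*, Adv. Calc. Var. 6 (2013).

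[BMW] S. Becker-Kahn, P. Minter, N. Wickramasekera, *On the nature of stationary integral varifolds near multiplicity 2 planes*, arXiv:2507.13148.

[BS] R. Bartnik, L. Simon, *Spacelike hypersurfaces with prescribed boundary values and mean curvature*, Comm. Math. Phys. 87 (1982).

[C] L. Caffarelli, *A localization property of viscosity solutions to the Monge–Ampère equation and their strict convexity*, Ann. of Math. 131 (1990).

[DS1] C. De Lellis, E. Spadaro, *Q-valued functions revisited*, Mem. Amer. Math. Soc. 211 (2011).

[DS2] C. De Lellis, E. Spadaro, *Multiple valued functions and integral currents*, Ann. Sc. Norm. Super. Pisa 14 (2015).

[DS3] C. De Lellis, E. Spadaro, *Regularity of area minimizing currents I: gradient $L^p$ estimates*, Geom. Funct. Anal. 24 (2014).

[FZ] D. Faraco, X. Zhong, *A short proof of the self-improving regularity of quasiregular mappings*, Proc. Amer. Math. Soc. 134 (2006).

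[HL] F. R. Harvey, H. B. Lawson, *Split special Lagrangian geometry*, arXiv:1007.0450.

[HS] J. Hirsch, L. Spolaor, *Dimension of the singular set for 2-valued stationary Lipschitz graphs*, arXiv:2401.00279.

[JX] J. Jost, Y. L. Xin, *Some aspects of the global geometry of entire space-like submanifolds*, arXiv:math/0110239.

[Le] J. Lewis, *On very weak solutions of certain elliptic systems*, Comm. Partial Differential Equations 18 (1993).

[Lu] M. Luchese, *$C^{1,\alpha}$ regularity of $W^{2,2}$ Q-valued maps with small Laplacian*, arXiv:2611.17317.

[Mo] C. Mooney, *Partial regularity for singular solutions to the Monge–Ampère equation*, Comm. Pure Appl. Math. 68 (2015).

[Sh] R. Shankar, *Removing singularities for fully nonlinear PDEs*, arXiv:2411.17133.

[St] S. Stanbury, *Regularity of Q-valued $C^1$ harmonic functions with applications to stable minimal hypersurfaces*, arXiv:2611.14409.

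[Y] Y. Yuan, *A monotonicity approach to Pogorelov's Hessian estimates for Monge–Ampère equation*, Math. Eng. 5 (2023).
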